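\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}

\begin{document}
\title[Cross $t$-intersecting families]{A short proof of the Erd\H os--Ko--Rado
theorem for cross $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ and $\cB$ be families of $k$-subsets of an $n$-set such that each
member of $\cA$ shares at least $t$ points with each member of $\cB$.
Frankl, Lee, Siggers and Tokushige proved that
$|\cA||\cB|\leq\binom{n-t}{k-t}^2$ for $t\geq14$ and $n\geq(t+1)k$, and Zhang
and Wu extended this to $t\geq3$ and $n\geq(t+1)(k-t+1)$. We give a short
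self-contained proof in the larger range, including the cases of equality.
After shifting, it rests on two double counts and a pair of linear
inequalities. The $p$-weight version follows in the same way.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and write $2^{[n]}$ and $\binom{[n]}k$ for the
families of all subsets and of all $k$-subsets of $[n]$. A family is
{\sl $t$-intersecting} if any two of its members have at least $t$ common
points. The basic examples are
\[
\cF_r^t(n):=\{F\subset[n]:|F\cap[t+2r]|\geq t+r\},\qquad
\cF_r^t(n,k):=\cF_r^t(n)\cap\binom{[n]}k.
\]
Erd\H os, Ko and Rado \cite{EKR} showed that for large $n$ no $t$-intersecting
family in $\binom{[n]}k$ is larger than $\cF_0^t(n,k)$, which has
$\binom{n-t}{k-t}$ members. By work of Frankl \cite{F} and Wilson \cite{W}, this
holds as soon as $n\geq(t+1)(k-t+1)$. Ahlswede and Khachatrian \cite{AK}
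determined the maximum for all $n$.

Families $\cA$ and $\cB$ are {\sl cross $t$-intersecting} if $|A\cap B|\geq t$
whenever $A\in\cA$ and $B\in\cB$. The maximum of $|\cA||\cB|$ was found by Pyber
\cite{P} for $t=1$. Tokushige \cite{T} conjectured that it is
$\binom{n-t}{k-t}^2$ throughout the range $n\geq(t+1)(k-t+1)$. Frankl, Lee,
Siggers and Tokushige \cite{FLST} proved this for $t\geq14$ and $n\geq(t+1)k$,
and showed that the extremal pair is then unique. Their proof counts lattice
walks in a number of cases, one of which needs a computer. Zhang and Wu
\cite{ZW} settled the conjecture for $t\geq3$ with generating sets, and Tanaka
and Tokushige \cite{TT} settled the case $t=2$ by semidefinite programming.

The purpose of this paper is to give a short proof of the theorem of Zhang and
Wu. We write $\cA\cong\cF$ if some permutation of $[n]$ maps $\cA$ onto $\cF$.

\begin{theorem}\label{k-thm}
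Let $k\geq t\geq3$ and $n\geq(t+1)(k-t+1)$. If $\cA,\cB\subset\binom{[n]}k$ are
cross $t$-intersecting, then
\[
|\cA||\cB|\leq\binom{n-t}{k-t}^2.
\]
Equality holds iff $\cA=\cB\cong\cF_0^t(n,k)$, or else $k>t$,
$n=(t+1)(k-t+1)$ and $\cA=\cB\cong\cF_1^t(n,k)$.
\end{theorem}

Since $(t+1)k>(t+1)(k-t+1)$, this contains the main theorem of \cite{FLST},
namely Theorem~1.1 there, together with its uniqueness statement.

For $0<p<1$ and $q=1-p$, the {\sl $p$-weight} of $\cF\subset2^{[n]}$ is
$\mu_p(\cF):=\sum_{F\in\cF}p^{|F|}q^{n-|F|}$. Our argument also gives the
following result, which was proved in \cite{FLST} for $t\geq14$. See Wu and Feng
\cite{WF} for all $t$ and for two different values of $p$.

\begin{theorem}\label{p-thm}
Let $n\geq t\geq3$ and $0<p\leq\frac1{t+1}$. If $\cA,\cB\subset2^{[n]}$ are cross
$t$-intersecting, then $\mu_p(\cA)\mu_p(\cB)\leq p^{2t}$. Equality holds iff
$\cA=\cB\cong\cF_0^t(n)$, or else $n\geq t+2$, $p=\frac1{t+1}$ and
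$\cA=\cB\cong\cF_1^t(n)$.
\end{theorem}

We do not treat $t\leq2$, or the stability results of \cite{FLST}.

Here is the idea of the proof. In a shifted extremal pair, let $m$ be the last
point that is needed for the intersection condition, and consider the members
that need it. Replacing $m$ by a smaller point in these members shows that the
family has many other members. Replacing $m$ by a larger point produces a
competing pair, and extremality then shows that there are few other members.
The two estimates are incompatible when $m>t+2$, apart from one small case with
$t=3$.

The closest earlier work is \cite{ZW}. The exchange at the last point comes from
the generating set method of \cite{AK}. Zhang and Wu applied it to the product
in both directions, along with a shadow estimate that is stronger than our
Lemma~\ref{lem:counts}~(i), and Wu and Feng \cite{WF} did the same for
$p$-weights. These authors multiply the two exchange inequalities. In \cite{ZW}
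this leads to a polynomial inequality in five parameters, which takes four
auxiliary lemmas and has seven exceptional cases to be handled separately. Our
simplification is to keep the two inequalities apart. In suitable variables they
are linear, and eliminating one variable gives a bound that depends on $t$ alone
(Claim~\ref{clm:xi}). Xiang and Zhang \cite{XZ} also bound each family
separately by two opposite exchanges, in the case $t=1$. We avoid generating
sets by defining $m$ directly, in the manner of the necessary intersection
points of Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS}. No result from these
papers is assumed.

Section~\ref{sec:tools} collects what we need about shifting.
Theorem~\ref{k-thm} is proved in Section~\ref{sec:uniform}, and
Section~\ref{sec:weighted} gives the changes needed for Theorem~\ref{p-thm}.

\section{Tools}\label{sec:tools}

The material in this section is standard. We abbreviate $F\cup\{x\}$ and
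$F\setminus\{y\}$ to $F+x$ and $F-y$.

For $x<y$, the {\sl shift} $s_{xy}(\cF)$ of $\cF\subset2^{[n]}$ is obtained by
replacing $F\in\cF$ with $F-y+x$ whenever $y\in F$, $x\notin F$ and
$F-y+x\notin\cF$. It preserves the number of members of each size. A family
fixed by all shifts is {\sl shifted}. In a shifted family, replacing a point of
a member by a smaller point outside that member gives another member.

\begin{lemma}\label{lem:shift}
If $\cA$ and $\cB$ are cross $t$-intersecting, then so are $s_{xy}(\cA)$ and
$s_{xy}(\cB)$. Finitely many such simultaneous shifts make both families shifted.
\end{lemma}

\begin{proof}
Let $A\in\cA$ and $B\in\cB$. Their intersection can shrink only if one of them,
say $A$, is replaced, while $B$ stays and $B\cap\{x,y\}=\{y\}$. But then
$B-y+x\in\cB$, and $|(A-y+x)\cap B|=|A\cap(B-y+x)|\geq t$. The process stops
because a shift that changes a family lowers the sum of the elements of its
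members.
\end{proof}

The case $k=t$ of Theorem~\ref{k-thm} is trivial. So until the end of
Section~\ref{sec:uniform} we assume that $t\geq3$, $d:=k-t\geq1$ and
$n\geq(t+1)(d+1)$. The last condition is the same as
\begin{equation}\label{eq:n}
n-k\geq td+1.
\end{equation}
We write $\cF_r$ for $\cF_r^t(n,k)$.

\begin{fact}\label{fact:size}
We have $(t+2)\binom{n-t-2}{d-1}\leq|\cF_1|\leq|\cF_0|$, and $|\cF_1|=|\cF_0|$ iff
$n=(t+1)(d+1)$.
\end{fact}

\begin{proof}
The first term counts the $k$-sets with exactly $t+1$ points in $[t+2]$. The
ratio of $|\cF_0\setminus\cF_1|=\binom{n-t-2}d$ to
$|\cF_1\setminus\cF_0|=t\binom{n-t-2}{d-1}$ is $(n-k-1)/(td)$. Now use
\eqref{eq:n}.
\end{proof}

The next lemma is needed only for the cases of equality. Its proof is a form of
the connectivity argument used in \cite{AK,FLST}.

\begin{lemma}\label{lem:unshift}
Let $r\in\{0,1\}$, and let $\cA,\cB\subset\binom{[n]}k$ be cross
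$t$-intersecting. If $s_{xy}(\cA)=s_{xy}(\cB)\cong\cF_r$, then
$\cA=\cB\cong\cF_r$.
\end{lemma}

\begin{proof}
Write $\cF=s_{xy}(\cA)=\{F\in\binom{[n]}k:|F\cap T|\geq t+r\}$ with $|T|=t+2r$,
and let $\tau$ be the transposition of $x$ and $y$. The families $\cA$, $\cB$
and $\cF$ have equally many members in each orbit $\{F,\tau F\}$; this is all we
use about the shift. If $\tau\cF=\cF$, then $\cA=\cB=\cF$. Otherwise we may
assume that $x\in T$ and $y\notin T$. The orbits split by $\cF$ are then
$\{C+x,C+y\}$ for $C$ in
\[
\cC:=\{C\subset[n]\setminus\{x,y\}:|C|=k-1,\ |C\cap T|=t+r-1\},
\]
and on all other orbits the three families agree. Define $f,g:\cC\to\{x,y\}$ by
$C+f(C)\in\cA$ and $C+g(C)\in\cB$. If $|C\cap D|=t-1$, then $f(C)=g(D)$.

Let $C,C'\in\cC$ with $|C\setminus C'|\leq1$. Choose an $r$-set
$Z\subset T\cap C\cap C'$, and a $(d-r)$-set $W$ disjoint from
$T\cup C\cup C'\cup\{y\}$. This union has at most $k+r+2$ points, so $W$ exists
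by \eqref{eq:n}. The set $D:=((T-x)\setminus Z)\cup W$ lies in $\cC$ and meets
each of $C$ and $C'$ in $t-1$ points. Hence $f(C)=g(D)=f(C')$, and also
$g(C)=f(D)$. Any two members of $\cC$ are joined by a sequence of one-point
exchanges within $\cC$, so $f$ and $g$ are the same constant. Thus $\cA=\cB=\cF$
or $\cA=\cB=\tau\cF$.
\end{proof}

\section{Results for uniform families}\label{sec:uniform}

Call a cross $t$-intersecting pair $\cA,\cB\subset\binom{[n]}k$ {\sl extremal} if
it maximizes $|\cA||\cB|$ among all such pairs. We deduce Theorem~\ref{k-thm}
from the following statement.

\begin{prop}\label{main-prop}
If $\cA,\cB$ is an extremal pair of shifted families, then $\cA=\cB=\cF_0$ or
$\cA=\cB=\cF_1$.
\end{prop}

\subsection{Proof of Proposition~\ref{main-prop}: Setup}\label{sec:setup}

Both families are non-empty, as $|\cA||\cB|\geq|\cF_0|^2$. Let $m$ be the least
integer such that
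\begin{equation}\label{eq:m}
|A\cap B\cap[m]|\geq t\quad\text{for all $A\in\cA$ and $B\in\cB$.}
\end{equation}
Call $(A,B)\in\cA\times\cB$ {\sl critical} if $|A\cap B\cap[m-1]|<t$. Critical
pairs exist by the choice of $m$. For such a pair, $A\cap B\cap[m]$ has exactly
$t$ points, one of which is $m$. Moreover $[m]\subset A\cup B$, since if $x<m$
were in neither set, then $A-m+x\in\cA$ and $B$ would violate \eqref{eq:m}.
Hence
\[
|A\cap[m]|=t+u,\qquad |B\cap[m]|=t+v,\qquad m=t+u+v
\]
for some $0\leq u,v\leq d$. We call $(u,v)$ the {\sl type} of the pair. It is
determined by either one of $A$ and $B$.

Fix a type $(u,v)$ that occurs. Let $\cA^*\subset\cA$ and $\cB^*\subset\cB$
consist of the sets that appear in critical pairs of this type, and put
\[
\xi:=\frac{|\cA\setminus\cA^*|}{|\cA^*|},\qquad
\eta:=\frac{|\cB\setminus\cB^*|}{|\cB^*|},\qquad
\alpha:=\frac{n-k-v}{d+1-u},\qquad
\beta:=\frac{n-k-u}{d+1-v}.
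\]
By \eqref{eq:n}, both $\alpha$ and $\beta$ are positive.

\begin{lemma}\label{lem:counts}
We have
\begin{enumerate}
\item[(i)] $\xi\geq v/(t+u)$;
\item[(ii)] $\alpha\eta\leq1+\xi$ and $\beta\xi\leq1+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $A\in\cA^*$ contains $m$, and misses $v$ points smaller than $m$ and
$n-k-v$ points larger than $m$. Consider the sets $A-m+x$ with $A\in\cA^*$ and
$x\notin A$.

Those with $x<m$ lie in $\cA$ by shiftedness, and not in $\cA^*$ because they
miss $m$. Each has $t+u$ points smaller than $m$, and so arises at most $t+u$
times. Thus $(t+u)|\cA\setminus\cA^*|\geq v|\cA^*|$, which is (i).

Let $\cA^+$ be the family of those with $x>m$. Each has $d+1-u$ points larger
than $m$, and so arises at most $d+1-u$ times. Thus $|\cA^+|\geq\alpha|\cA^*|$.
No member of $\cA^+$ is in $\cA$, since if $(A,B)$ is critical and $x>m$, then
$A-m+x$ shares only $t-1$ points of $[m]$ with $B$. On the other hand,
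$A\in\cA^*$ and $B\in\cB\setminus\cB^*$ never form a critical pair, so they share
$t$ points of $[m-1]$. Therefore $\cA\cup\cA^+$ and $\cB\setminus\cB^*$ are cross
$t$-intersecting, and extremality gives
\[
\bigl(|\cA|+\alpha|\cA^*|\bigr)\,|\cB\setminus\cB^*|\leq|\cA||\cB|.
\]
Dividing by $|\cA^*||\cB^*|$, we get $(1+\xi+\alpha)\eta\leq(1+\xi)(1+\eta)$, that
is, $\alpha\eta\leq1+\xi$. Interchanging $\cA$ and $\cB$ gives the other
inequality.
\end{proof}

By symmetry we assume from now on that $u\leq v$.

\subsection{Proof of Proposition~\ref{main-prop}: Non-extremal cases}
\label{sec:easy}

The three claims below show that $(u,v)$ is $(0,0)$ or $(1,1)$.

\begin{claim}\label{clm:zero}
If $u=0$, then $v=0$.
\end{claim}

\begin{proof}
A member of $\cA^*$ has only $t-1$ points in $[m-1]$, so it forms a critical pair
with every member of $\cB$. Hence $\eta=0$, and $\beta\xi\leq1$ by
Lemma~\ref{lem:counts}~(ii). But $v\geq1$ would give $\beta\geq(n-k)/d>t$ and, by
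Lemma~\ref{lem:counts}~(i), $\xi\geq1/t$.
\end{proof}

\begin{claim}\label{clm:xi}
If $u\geq1$, then $\xi\leq\frac1{t-1}$, with strict inequality if $v\geq2$.
\end{claim}

\begin{proof}
For $w\geq1$, inequality \eqref{eq:n} gives $n-k-w\geq t(d+1-w)$, strictly if
$w\geq2$. As $1\leq u\leq v$, it follows that $\beta\geq t$ and
$\alpha\beta\geq t^2$, both strictly if $v\geq2$. Therefore
\[
\alpha\beta=\frac{t-1}t\,\alpha\beta+\frac1t\,\alpha\beta\geq(t-1)\alpha+t,
\]
again strictly if $v\geq2$. Eliminating $\eta$ in Lemma~\ref{lem:counts}~(ii)
gives $\alpha\beta\xi\leq\alpha+1+\xi$, and so
\[
\xi\leq\frac{\alpha+1}{\alpha\beta-1}\leq\frac1{t-1},
\]
where the last inequality is strict if $v\geq2$.
\end{proof}

\begin{claim}\label{clm:two}
We have $v\leq1$.
\end{claim}

\begin{proof}
Suppose that $v\geq2$. Then $u\geq1$ by Claim~\ref{clm:zero}, so
Lemma~\ref{lem:counts}~(i) and Claim~\ref{clm:xi} give
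\begin{equation}\label{eq:key}
(t-1)v<t+u\leq t+v.
\end{equation}
For $t\geq4$ this is already a contradiction.

For $t=3$, inequality \eqref{eq:key} forces $u=v=2$, so $m=7$ and $k\geq5$.
Members of $\cA^*$ contain $7$ and exactly four points of $[6]$, so
$|\cA^*|\leq15\binom{n-7}{k-5}$. Applying Fact~\ref{fact:size} to $(n-2,k-1)$ and
to $(n,k)$, we get $25\binom{n-7}{k-5}\leq5\binom{n-5}{k-4}\leq|\cF_0|$. Hence
$|\cA|=(1+\xi)|\cA^*|\leq\frac32\cdot\frac{15}{25}|\cF_0|<|\cF_0|$. Since $u=v$,
the same holds for $\cB$, contrary to extremality.
\end{proof}

\subsection{Proof of Proposition~\ref{main-prop}: Extremal cases}
\label{sec:extremal}

If $u=v=0$, then $m=t$, and $\cA,\cB\subset\cF_0$ by \eqref{eq:m}.

Let $u=v=1$, so that $m=t+2$. By Claim~\ref{clm:xi} and symmetry, $\xi,\eta<1$.
Suppose that some member of $\cA$ meets $[m]$ in a set $T$ of only $t$ points. By
\eqref{eq:m}, every member of $\cB$ contains $T$. Each $B\in\cB^*$ misses exactly
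one point $x<m$. Both $B$ and $B-m+x$ lie in $\cB$, so $T=[m-1]-x$. Thus $x$ does
not depend on $B$, and $B\mapsto B-m+x$ is an injection from $\cB^*$ to
$\cB\setminus\cB^*$. This contradicts $\eta<1$. Hence $\cA\subset\cF_1$, and in
the same way $\cB\subset\cF_1$.

In both cases $\cA,\cB\subset\cF_r$ for some $r\in\{0,1\}$. As $\cF_r$ is
$t$-intersecting, extremality gives $\cA=\cB=\cF_r$. This proves
Proposition~\ref{main-prop}. \qed

\begin{proof}[Proof of Theorem~\ref{k-thm}]
Take any extremal pair. By Lemma~\ref{lem:shift} and
Proposition~\ref{main-prop}, finitely many shifts turn it into $(\cF_r,\cF_r)$
with $r\in\{0,1\}$. By Fact~\ref{fact:size}, the maximum product is therefore
$|\cF_0|^2=\binom{n-t}{k-t}^2$, and $(\cF_1,\cF_1)$ attains it iff
$n=(t+1)(k-t+1)$. Undoing the shifts one at a time with
Lemma~\ref{lem:unshift}, we see that the original pair satisfies
$\cA=\cB\cong\cF_r$.
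\end{proof}

\section{Results for weighted families}\label{sec:weighted}

The same steps apply in $2^{[n]}$, where the second double count is not needed.

\begin{proof}[Proof of Theorem~\ref{p-thm}]
Take a cross $t$-intersecting pair that maximizes $\mu_p(\cA)\mu_p(\cB)$, and
suppose first that it is shifted. By maximality both families contain $[n]$.
Define $m$, $u\leq v$, $\cA^*$, $\cB^*$, $\xi$ and $\eta$ as in
Subsection~\ref{sec:setup}, with $p$-weights in place of sizes.

Replacing $m$ by a smaller point preserves the weight of a set, so
Lemma~\ref{lem:counts}~(i) still holds. It is strict when $v\geq1$, because
$[n]$ then lies in $\cA\setminus\cA^*$ and was not counted. In the proof of
Lemma~\ref{lem:counts}~(ii), take $\cA^+:=\{A-m:A\in\cA^*\}$, which has weight
$\frac qp\mu_p(\cA^*)$. As $q/p\geq t$, we obtain $t\eta\leq1+\xi$ and
$t\xi\leq1+\eta$. Hence $\max\{\xi,\eta\}\leq\frac1{t-1}$.

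If $u=0<v$, then $\eta=0$ as in Claim~\ref{clm:zero}, so $\xi\leq1/t$. This
contradicts $\xi>v/t$. If $v\geq2$, then \eqref{eq:key} holds and forces $t=3$
and $u=v=2$. Since $pq\leq3/16$, each family then has weight at most
$\frac32\cdot15p^5q^2<p^3$, contrary to maximality. So $u=v=r\in\{0,1\}$, and the
argument of Subsection~\ref{sec:extremal} gives $\cA=\cB=\cF_r^t(n)$. Here $r=1$
requires $n\geq t+2$, and then
\[
\mu_p(\cF_0^t(n))-\mu_p(\cF_1^t(n))=p^tq(q-tp)\geq0,
\]
with equality iff $p=\frac1{t+1}$.

For a pair that is not shifted we use Lemma~\ref{lem:shift}, and then undo the
shifts. Indeed, Lemma~\ref{lem:unshift} also holds for $\cF_r^t(n)$ in $2^{[n]}$.
In its proof, drop the condition $|C|=k-1$ and take $W=\emptyset$. The
construction of $D$ then works for any $C,C'\in\cC$, because
$|T\cap C\cap C'|\geq t-1\geq r$.
\end{proof}

\end{document}
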